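\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\ddeg}{ddeg}

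\title[Narrow polynomial configurations in the primes]{Narrow polynomial configurations in the primes of $\Z$ and $\F_q[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be $\Z$ or $\F_q[t]$, and let $P_1,\dots,P_k\in R[y]$ vanish at $0$. We show that there is an exponent $L$, depending only on the polynomials, such that for every $\delta>0$ and all large $N$, every subset of relative density $\delta$ of the primes of norm at most $N$ contains a progression
\[ a+P_1(r),\ \dots,\ a+P_k(r),\qquad 0<|r|<(\log N)^L. \]
Over $\Z$, the independence of $L$ from $\delta$ was conjectured by Tao and Ziegler. Over $\F_q[t]$, this is the function field version of their theorem on polynomial progressions in the primes, with no restriction on the degrees or the characteristic. We also find all polynomial configurations in dense sets of $d$-tuples of irreducible polynomials.
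\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Our purpose is to sharpen the following theorem and to carry it over to polynomials over a finite field.

\begin{thm}[\cite{tz-narrow}, Section 1.2]\label{thm:TZ}
Let $P_1,\dots,P_k\in\Z[y]$ vanish at $0$, and let $\delta>0$. There is $L=L(P_1,\dots,P_k,\delta)$ such that, for large $N$, every subset of relative density at least $\delta$ of the primes up to $N$ contains $a+P_1(r),\dots,a+P_k(r)$ for some integers $a,r$ with $0<r<(\log N)^L$.
\end{thm}

The existence of these progressions, with a weaker bound on $r$, was proved in \cite{tz-poly}, building on \cite{gt}. In general some power of $\log N$ is needed. Directly after Theorem \ref{thm:TZ}, Tao and Ziegler conjecture that $L$ can be chosen independently of $\delta$. They prove this for arithmetic progressions, a case in which Shao \cite{shao} later lowered the exponent.

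Less is known over $\F_q[t]$. L\^e \cite{le} proved that dense sets of irreducible polynomials contain all linear configurations, and Kai \cite{kai} treated linear configurations over affine curves. We know of no corresponding result for general polynomial families, even when the degrees are smaller than the characteristic.

We treat both rings together. Throughout, $R$ is $\Z$ or $\F_q[t]$, and $p$ is the characteristic of $\F_q$. For $a\in\F_q[t]$, put $|a|=q^{\deg a}$. Call an element \emph{positive} if it is a positive integer or a monic polynomial. A \emph{prime} is a positive irreducible element, and $\PP_N$ is the set of primes $\pi$ with $|\pi|\le N$. Write
\[ B(T)=\{a\in R:|a|<T\}. \]
The polynomial Szemer\'edi theorem is due to Bergelson and Leibman over $\Z$, and to Bergelson, Leibman and McCutcheon over $\F_q[t]$. We use the finitary form given by the usual compactness argument.

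\begin{thm}[\cite{bl}, \cite{blm}]\label{thm:BLM}
Let $\bP_1,\dots,\bP_k\in R[y]^d$ vanish at $0$, and let $\delta>0$. There is $T>1$ such that every subset of $B(T)^d$ of density at least $\delta$ contains $\bu+\bP_1(v),\dots,\bu+\bP_k(v)$ for some $\bu\in B(T)^d$ and $0<|v|<T$.
\end{thm}

Two difficulties arise in transferring this theorem to the primes of $\F_q[t]$ once the degrees reach $p$. First, the degree no longer counts the differencing operations that a polynomial survives. The appropriate substitute is the following.

\begin{defn}
Over $\Z$, the \emph{derivational degree} of a monomial is its total degree. In characteristic $p$, it is the sum of the base $p$ digits of all its exponents. For a polynomial $P$, we let $\ddeg P$ be the largest derivational degree of its monomials, with $\ddeg0=0$. We call $P$ \emph{additive} if $\ddeg P\le1$ and $P(0)=0$.
\end{defn}

Second, additive polynomials can point in different directions. Over $\Z$, the images of two nonzero additive polynomials share a subgroup of finite index. Over $\F_q[t]$, the images of $y^p$ and $ty^p$ meet only in $0$. Indeed, in the coordinates given by $R=\bigoplus_{i<p}t^i\F_q[t^p]$, the progression $x,\ x+y^p,\ x+ty^p$ is a corner. The transference arguments of \cite{gt,tz-poly} multiply dual functions along common directions, and here such directions have to be constructed.

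\subsection{Main results}

\begin{thm}\label{thm:main}
Let $R$ be $\Z$ or $\F_q[t]$, and let $P_1,\dots,P_k\in R[y]$ vanish at $0$. There is $L=L(R,P_1,\dots,P_k)$ with the following property. For every $\delta>0$ and all sufficiently large $N$, every $A\subseteq\PP_N$ with $|A|\ge\delta|\PP_N|$ contains
\[ a+P_1(r),\ \dots,\ a+P_k(r) \]
for some $a,r\in R$ with $0<|r|<(\log N)^L$.
\end{thm}

Over $\Z$, we obtain $r>0$ by adding the polynomials $P_i(-y)$ to the family. Thus Theorem \ref{thm:main} proves the conjecture of Tao and Ziegler. Over $\F_q[t]$, it finds progressions among the irreducibles of degree at most $n$ with $\deg r=O(\log n)$.

Our second result concerns tuples of irreducible polynomials. The linear version over $\Z$ was proved in \cite{cmt,fz,tz-multi}.

\begin{thm}\label{thm:multi}
Let $R=\F_q[t]$, let $\bP_1,\dots,\bP_k\in R[y]^d$ vanish at $0$, and let $\delta>0$. There is $L=L(R,\bP_1,\dots,\bP_k,\delta)$ such that, for all sufficiently large $N$, every $A\subseteq\PP_N^d$ with $|A|\ge\delta|\PP_N|^d$ contains
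\[ \mathbf a+\bP_1(r),\ \dots,\ \mathbf a+\bP_k(r) \]
for some $\mathbf a\in R^d$ and $r\in R$ with $0<|r|<(\log N)^L$.
\end{thm}

\begin{rem}
(1) In both proofs, $r$ is a nonzero multiple of an element whose norm tends to infinity with $N$. Distinct polynomials therefore give distinct points.

(2) The exponent in Theorem \ref{thm:multi} does depend on $\delta$. We make no attempt to optimize either exponent, and we give no bound on how large $N$ must be.
\end{rem}

\subsection{Proof strategy}

We first fix some conventions. The parameter $N$ tends to infinity along a sequence. Limits and $o(1)$ are taken along a fixed nonprincipal ultrafilter on that sequence. Functions are real valued and may depend on $N$, while polynomials and implied constants may not. An estimate proved for all choices of functions is automatically uniform, since one can make a nearly extremal choice for each $N$.

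Put
\[ w=\frac{\log\log N}{\sqrt{\log\log\log N}},\qquad W=\prod_{|\pi|\le w}\pi, \]
so that $|W|\to\infty$ and $|W|=(\log N)^{o(1)}$. Choose a positive $m\in R$ with $3N/|W|\le|m|\ll N/|W|$. Let $X=R/mR$, identified with the set of least residues, and write $\int f=\lim\E_{x\in X}f(x)$. We use the same notation on $X^d$. Given an integer $J\ge1$, put
\[ M=(\log N)^{J(J+4^J)+1}. \]

\begin{defn}
A function $\nu:X\to[1/2,\infty)$ is \emph{$J$-pseudorandom} if, for every $k\le J$,
\begin{enumerate}[(i)]
\item $\E_x\prod_{i=1}^k\nu(x+h_i)=1+o(1)$ for all distinct $h_i\in R$ with $|h_i|\le(\log N)^{O(1)}$;
\item $\E_x\nu(x)^k\ll(\log N)^{J+4^J}$.
\end{enumerate}
\end{defn}

Let $S=R[W]$, with $W$ regarded as an indeterminate. Polynomials over $S$ are evaluated by substituting the actual value of $W$. For large $N$, a nonzero element of $S$ then becomes a nonzero element of $R$ of norm $(\log N)^{o(1)}$.

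\begin{defn}
A \emph{system} is a finite set $\cQ\subseteq S[\by]$, where $\by=(y_1,\dots,y_\ell)$, such that $0\in\cQ$ and every member vanishes at $\by=0$. Each variable ranges over $B(M^3)$, unless we assign it the range $B(M)$ or $B(M^2)$. A \emph{dual function} of $\cQ$ is a function
\[ D(x)=\E_{\by}\prod_{Q\in\cQ\setminus\{0\}}f_Q(x+Q(\by)),\qquad |f_Q|\le1. \]
If we only require $|f_Q|\le2\nu$, we call $D$ a \emph{$\nu$-dual function}.
\end{defn}

Translates of dual functions are dual functions, and dual functions are $\nu$-dual functions. A product of dual functions of two systems is a dual function of their union, written in disjoint variables. The same holds for $\nu$-dual functions.

Both of our theorems rest on the next statement. Its point is that $J$, and with it the scale $M$, does not depend on $K$.

\begin{thm}\label{thm:orth}
Let $\cQ$ be a system, and let $J$ be sufficiently large in terms of $\cQ$. If $\nu$ is $J$-pseudorandom, then
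\[ \int(\nu-1)D_1\cdots D_K=0 \]
for every $K\ge0$ and all dual functions $D_1,\dots,D_K$ of $\cQ$.
\end{thm}

A dense model argument needs this orthogonality for large $K$, and this is the step at which $L$ comes to depend on $\delta$ in \cite{tz-narrow}. We apply the Cauchy--Schwarz inequality only to products of two dual functions. The $D_i$ are bounded, so they can be differenced with shifts of constant size. This lets us approximate all of them by one algebra of functions, attached to a single box norm. The estimate for two factors makes the approximation valid also with respect to the weight $\nu$. Over $\F_q[t]$, the common box norm comes from a concatenation theorem of \cite{tz-concat} and linear algebra over an imperfect field.

Section \ref{sec:box} contains the differencing arguments. They use Bergelson's PET induction \cite{pet}, with weights as in \cite{tz-poly} and with the derivational degree in place of the degree as in \cite{ab}. Section \ref{sec:transfer} proves Theorem \ref{thm:orth} and the other transference tools. Theorems \ref{thm:main} and \ref{thm:multi} are proved in Sections \ref{sec:main} and \ref{sec:multi}.

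\section{Box norm estimates}\label{sec:box}

\subsection{PET induction}

We consider polynomials in $\by$ whose coefficients are polynomials over $S$ in further variables, called parameters. The derivational degree is computed in $\by$ alone. If $\bu$ is a tuple of new parameters and $\ddeg P\ge1$, then
\begin{equation}\label{eq:ddeg}
\ddeg P(\by+\bu)=\ddeg P,\qquad \ddeg\big(P(\by+\bu)-P(\by)\big)=\ddeg P-1.
\end{equation}
Indeed, distinct monomials of $P$ contribute distinct monomials in $(\by,\bu)$. In characteristic $p$, Lucas's theorem shows that $y^iu^{j-i}$ occurs in $(y+u)^j$ exactly when each digit of $i$ is at most the corresponding digit of $j$.

Let $\cC$ be a finite set of such polynomials. A \emph{step} with \emph{pivot} $P_*\in\cC$ introduces new parameters $\bu$ and deletes every $P\in\cC$ with $\ddeg(P-P_*)=0$. It keeps every other $P\in\cC$ and adds the polynomial
\[ P^+=P_*+(P-P_*)(\by+\bu). \]
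By \eqref{eq:ddeg},
\begin{equation}\label{eq:step}
\ddeg(P^+-P_*)=\ddeg(P-P_*),\qquad \ddeg(P^+-P)=\ddeg(P-P_*)-1.
\end{equation}
The polynomials $P^+$ are distinct from each other. They involve $\bu$, so they are also distinct from the old polynomials.

\begin{lem}\label{lem:pet}
Let $\cQ\ne\{0\}$ be a system. There is a sequence of steps that never deletes $0$ and turns $\cQ$ into a set $\{0,P_1,\dots,P_{s_0}\}$ with $s_0\ge1$ and $\ddeg P_i=1$ for all $i$. The number of steps is bounded in terms of $|\cQ|$ and $\max_{Q\in\cQ}\ddeg Q$.
\end{lem}

\begin{proof}
A \emph{ball of radius $j$} is a set $\{P:\ddeg(P-P_0)\le j\}$. Two balls of the same radius are equal or disjoint. Suppose that the pivot lies in a ball $\cB$ of radius $j$. By \eqref{eq:step}, if $P\notin\cB$ then $P^+\notin\cB$. If $j\ge1$ and $P\in\cB$ is kept, then $P^+$ lies in the same ball of radius $j-1$ as $P$.

We claim that any ball $\cB$ of radius $j$ can be emptied by steps with pivots in $\cB$, the number of steps being bounded in terms of $j$ and the size of the current set. For $j=0$, one step suffices. For $j\ge1$, use the inductive hypothesis to empty the occupied balls of radius $j-1$ inside $\cB$, one after another. By the preceding paragraph, no empty ball of radius $j-1$ inside $\cB$ becomes occupied. Each step at most doubles the size of the set, so the claim follows.

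Suppose that the current set lies in the ball of radius $j\ge2$ about $0$. Empty all balls of radius $j-1$ other than the one containing $0$. The set then lies in the ball of radius $j-1$ about $0$. Repeat until the radius is $1$.

Every pivot used has $\ddeg P_*\ge2$, so $0$ is never deleted. Moreover, no $P^+$ has derivational degree $0$. If $\ddeg(P-P_*)=1$, then $\ddeg P^+=\ddeg P_*$. If $\ddeg(P-P_*)\ge2$, then $P^+$ has a monomial involving both $\by$ and $\bu$. Finally, each step creates $0^+\ne0$, so $s_0\ge1$.
\end{proof}

\subsection{An estimate with weights}

\begin{lem}\label{lem:forms}
Let $\nu$ be $J$-pseudorandom. Let $P_1,\dots,P_k$, with $k\le J$, be distinct polynomials over $S$ whose variables range over sets $B(T)$ with $M\le T\le(\log N)^{O(1)}$. Then $\E_x\prod_i\nu(x+P_i)$ equals $1+o(1)$ outside a set of values of the variables of density $O(1/M)$, and is $o(M^{1/J})$ everywhere. In particular, its average distance from $1$ is $o(1)$.
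\end{lem}

\begin{proof}
By the Schwartz--Zippel lemma, the $P_i$ take distinct values outside a set of density $O(1/M)$. Use condition (i) outside this set, and condition (ii) with H\"older's inequality on it.
\end{proof}

\begin{prop}\label{prop:weighted}
Let $\cQ$ be a system, with any of the permitted ranges. Let $J$ be sufficiently large in terms of $|\cQ|$ and $\max_{Q\in\cQ}\ddeg Q$ only. If $\nu$ is $J$-pseudorandom, then $\int(\nu-1)D=0$ for every $\nu$-dual function $D$ of $\cQ$.
\end{prop}

\begin{proof}
We may assume $\cQ\ne\{0\}$. Consider averages
\[ I=\E_{x,\by,\bu}c(\by,\bu)\prod_{P\in\cC}F_P(x+P)\prod_{P\in\mathcal E}\nu(x+P), \]
where $\bu$ denotes the current parameters, $|c|\le1$, $|F_P|\le2\nu$, and the sets $\cC,\mathcal E$ are disjoint. We start with $\cC=\cQ$, $\mathcal E=\emptyset$ and $F_0=\nu-1$.

Given a pivot $P_*\in\cC$, replace $x$ by $x-P_*$. Let $\mathcal O$ consist of those $P\in\cC\cup\mathcal E$ for which $P-P_*$ does not involve $\by$. Take the corresponding factors outside the average over $\by$ and bound each by $2\nu$. Apply the Cauchy--Schwarz inequality in $(x,\bu)$ with the weight $\prod_{P\in\mathcal O}\nu(x+P-P_*)$, whose mean is $1+o(1)$ by Lemma \ref{lem:forms}.

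Write the two resulting copies of $\by$ as $\by$ and $\by+\bu'$. Let each coordinate of $\bu'$ range over $B(2T)$, where $B(T)$ is the range of the corresponding variable, and absorb the range condition on $\by+\bu'$ into $c$. After shifting $x$ back, we obtain $I^2\ll|I'|$, where $I'$ has the same form as $I$. In $I'$, the set $\cC$ has undergone a step with pivot $P_*$, and $F_{P^+}=F_P$. The new set $\mathcal E$ consists of $\mathcal O$ together with $P$ and $P^+$ for each $P\in\mathcal E\setminus\mathcal O$. All the polynomials are still distinct, and their number has at most doubled.

Perform the steps of Lemma \ref{lem:pet}. Then continue with pivots of derivational degree $1$ for as long as there are any. Each of these further steps empties one ball of radius $0$ and, by \eqref{eq:step}, occupies no new one. After at most $s_0$ of them, $\cC$ consists of $0$ and polynomials descended from $0$ during these further steps. Thus $F_P=\nu-1$ for every $P\in\cC$.

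For the final average, bound $|c|$ by $1$ after averaging over $x$, and expand the factors $\nu-1$. Lemma \ref{lem:forms} shows that the result is $o(1)$, provided that $J$ is at least the final number of factors. This number is bounded as required.
\end{proof}

\subsection{Control by a single box norm}

For finite nonempty multisets $H_1,\dots,H_s$ in $X$, define
\[ \|f\|_{H_1,\dots,H_s}^{2^s}=\E_x\E_{h_i^0,h_i^1\in H_i}\prod_{\omega\in\{0,1\}^s}f\big(x+h_1^{\omega_1}+\dots+h_s^{\omega_s}\big). \]
When the $H_i$ are subgroups, enlarging any of them does not increase this seminorm. This is because conditional expectation contracts $L^2$. We need the Bessel inequality of Tao and Ziegler in the case of subgroups. A quantitative treatment is given in \cite{kuca}.

\begin{thm}[\cite{tz-concat}, Theorem 1.24]\label{thm:bessel}
For every $s\ge1$ and $\eps>0$ there is $\eps'>0$ with the following property. Let $H_{u,1},\dots,H_{u,s}$ be subgroups of a finite abelian group, where $u$ runs over a finite set, and let $|f|\le1$. Then
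\[ \E_{u,u'}\|f\|_{(H_{u,i}+H_{u',j})_{1\le i,j\le s}}\le\eps'\quad\Longrightarrow\quad\E_u\|f\|_{H_{u,1},\dots,H_{u,s}}\le\eps. \]
\end{thm}

The next lemma supplies the common directions in characteristic $p$.

\begin{lem}\label{lem:span}
Let $R=\F_q[t]$, and let $\eta(\bu;z)\in S[\bu,z]$ be nonzero and additive in $z$. There are an integer $n_0$, a constant $c>0$ and a nonzero additive $\xi\in S[z]$ with the following property. For each fixed $H>1$ there is a nonzero $g\in S$ such that
\[ \xi\big(gB(M^2)\big)\subseteq\eta\big(\bu_1;B(M^3)\big)+\dots+\eta\big(\bu_{n_0};B(M^3)\big) \]
for large $N$ and for all but a proportion $O_\eta(H^{-c})$ of the tuples $(\bu_1,\dots,\bu_{n_0})$ with entries in $B(H)$.
\end{lem}

\begin{proof}
Let $\K=\F_q(t,W)$ be the fraction field of $S$, and suppose that $\eta$ has degree at most $p^e$ in $z$. The additive polynomials in $\K[z]$ of degree at most $p^e$ form a $\K$-vector space under the scalar multiplication
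\[ (\xi\cdot a)(z)=\xi(az). \]
Its dimension is $n_0=\sum_{i=0}^e[\K:\K^{p^i}]<\infty$. Let $V$ be the span of the polynomials $\eta(\bu;z)$, where $\bu$ has entries in $R$. Let $\xi$ be any nonzero one among these polynomials.

Each $u\in R$ can be written uniquely as $\sum_{j<p^e}t^jv_j^{p^e}$ with $v_j\in R$. If $u$ is uniform in $B(H)$, then the $v_j$ are independent and uniform in sets of size $\gg H^{1/p^e}$. Make this substitution in every entry of $\bu$. Then $\eta$ becomes a sum of terms
\[ a\mu^{p^e}z^{p^i}=(az^{p^i})\cdot\mu^{p^{e-i}}, \]
where $a\in S$ and $\mu$ is a monomial in the new variables. So a $\K$-linear functional applied to $\eta(\bu;z)$ is a polynomial over $\K$, of bounded degree, in the new variables. This polynomial is nonzero if the functional does not vanish on $V$.

By the Schwartz--Zippel lemma, $\eta(\bu;z)$ lies in any given proper subspace of $V$ with probability $O(H^{-1/p^e})$. Consequently, $n_0$ independent samples span $V$ with probability $1-O(H^{-1/p^e})$.

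For a spanning tuple we can write $\xi(z)=\sum_i\eta(\bu_i;a_iz)$ with $a_i\in\K$. There are finitely many tuples, so one nonzero $g\in S$ clears the denominators of all the $a_i$. Then $\xi(gz)=\sum_i\eta(\bu_i;ga_iz)$, and $ga_iB(M^2)\subseteq B(M^3)$ for large $N$.
\end{proof}

\begin{prop}\label{prop:control}
Let $\cQ\ne\{0\}$ be a system. There is $s=s(\cQ)$ with the following property. For every $\eps>0$ there are $\eps'>0$ and nonzero additive $\zeta_1,\dots,\zeta_s\in S[z]$ such that
\[ |f|\le1,\quad\lim\|f\|_{\zeta_1(B(M^2)),\dots,\zeta_s(B(M^2))}\le\eps'\quad\Longrightarrow\quad\Big|\int fD\Big|\le\eps \]
for every dual function $D$ of $\cQ$.
\end{prop}

\begin{proof}
Let $H$ be a large constant. We carry out the steps of Lemma \ref{lem:pet} on the average $\E fD$, this time with small shifts.

At each step, replace $x$ by $x-P_*$ and $\by$ by $\by+\bv$, and average over $\bv\in B(H)^\ell$. This changes the average by $o(1)$. The Cauchy--Schwarz inequality in $(x,\by)$ removes the factors being deleted and duplicates $\bv$. Shifting $\by$ and $x$ back gives the next set of polynomials, with new parameters $\bv'-\bv$. After all the steps, say $b$ of them,
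\begin{equation}\label{eq:linear}
|\E fD|^{2^b}\le\E_{\bu}|I(\bu)|+o(1),\qquad I(\bu)=\E_{x,\by}f(x)\prod_{i=1}^{s_0}F_{i,\bu}\big(x+P_i(\bu;\by)-P_i(\bu;0)\big).
\end{equation}
Here $|F_{i,\bu}|\le1$, and $P_i(\bu;\by)-P_i(\bu;0)$ is a nonzero polynomial that is additive in $\by$. The entries of $\bu$ are independent, and each is the difference of two independent uniform elements of $B(H)$.

For each $i$, choose a coordinate vector $\mathbf e_i$ such that
\[ \eta_i(\bu;z)=P_i(\bu;z\mathbf e_i)-P_i(\bu;0) \]
is a nonzero polynomial. Fix $\bu$. Let $U_1,\dots,U_{s_0}$ be nonempty sets of integers of size $o(M^3)$ if $R=\Z$, and let $U_i=B(M^3)$ if $R=\F_q[t]$. In $I(\bu)$, replace $\by$ by $\by-\sum_iz_i\mathbf e_i$ and $x$ by $x+\sum_i\eta_i(\bu;z_i)$, and average over $z_i\in U_i$. The factor $F_{i,\bu}$ then does not depend on $z_i$. Applying the Cauchy--Schwarz inequality once for each $i$ gives
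\begin{equation}\label{eq:box}
|I(\bu)|\le\|f\|_{\eta_1(\bu;U_1),\dots,\eta_{s_0}(\bu;U_{s_0})}+o(1).
\end{equation}

Suppose that $R=\Z$. Then $\eta_i(\bu;z)=c_i(\bu)z$, and with probability $1-O(1/H)$ all the $c_i(\bu)$ are nonzero elements of $S$. Let $g\in S$ be the product of all nonzero values of the $c_i(\bu)$. For such $\bu$, take $U_i=(g/c_i(\bu))B(M^2)$. Every direction in \eqref{eq:box} is then $gB(M^2)$. The proposition follows with $s=s_0$ and $\zeta_i(z)=gz$, on taking $\eps'$ small and $H$ large.

Suppose now that $R=\F_q[t]$. The entries of $\bu$ are uniform in $B(H)$, and $H_{\bu,i}=\eta_i(\bu;B(M^3))$ is a subgroup. Apply Lemma \ref{lem:span} to each $\eta_i$, obtaining $\xi_i$, $g_i$ and a common value of $n_0$. Let $n\ge s_0n_0$ be a power of $2$, and put $s=s_0^n$. By iterating Theorem \ref{thm:bessel}, we find $\eps'>0$, independent of $H$, such that $\E_\bu\|f\|_{H_{\bu,1},\dots,H_{\bu,s_0}}\le\eps^{2^b}$ whenever
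\begin{equation}\label{eq:sums}
\E_{\bu_1,\dots,\bu_n}\|f\|_{(H_{\bu_1,i_1}+\dots+H_{\bu_n,i_n})_{1\le i_1,\dots,i_n\le s_0}}\le3\eps'.
\end{equation}
In each of the $s$ tuples $(i_1,\dots,i_n)$, some index $i$ occurs at least $n_0$ times. Attach the polynomial $\zeta(z)=\xi_i(g_iz)$ to that tuple. By Lemma \ref{lem:span}, with probability $1-O(H^{-c})$ every subgroup in \eqref{eq:sums} contains the corresponding subgroup $\zeta(B(M^2))$. The hypothesis on $f$ therefore bounds the left side of \eqref{eq:sums} by $\eps'+O(H^{-c})+o(1)$. Take $H$ large, and conclude by \eqref{eq:linear} and \eqref{eq:box}.
\end{proof}

\section{Transference}\label{sec:transfer}

\subsection{Dense models}

Let $\mathcal F$ be a family, depending on $N$, of $1$-bounded functions on $X^d$. Call $F$ \emph{elementary} if there are constants $C,K$ such that, for every $N$, the function $F/C$ is a convex combination of products of at most $K$ members of $\mathcal F$ and their negatives. The empty product is allowed. The \emph{algebra generated by $\mathcal F$} is the closure of the elementary functions under convergence that is uniform in both $N$ and the argument. It is an algebra, so by the Weierstrass theorem it is closed under composition with continuous functions.

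The following is a version of the dense model theorem, with the Hahn--Banach proof of \cite{gowers,rttv}.

\begin{lem}\label{lem:model}
Let $\cA$ be such an algebra, and let $\mu\ge0$ satisfy $\int(\mu-1)F=0$ for all $F\in\cA$. If $0\le f\le\mu$ and $\eps>0$, then there is $g\in\cA$ with $0\le g\le1$ and
\[ \Big|\int(f-g)F\Big|\le\eps\qquad\text{for all }F\in\cA\text{ with }|F|\le1. \]
If only $|f|\le\mu$, the same holds with $|g|\le1$.
\end{lem}

We call $g$ an \emph{$\eps$-model} of $f$.

\begin{proof}
Let $\mathcal H$ be the Hilbert space obtained from $\cA$ with the form $\int FF'$. Since $|\int fF|\le\int\mu|F|=\int|F|$, the functional $F\mapsto\int fF$ is represented by a vector $v\in\mathcal H$. It suffices to show that $v$ lies in the closure of the bounded convex set $\mathcal K=\{g\in\cA:0\le g\le1\}$.

If it does not, then by separation and density there is $F\in\cA$ with $\int fF>\sup_{g\in\mathcal K}\int gF$. Taking $g=\min(jF_+,1)$ and letting $j\to\infty$ shows that the supremum is at least $\int F_+$. But $\int fF\le\int\mu F_+=\int F_+$, a contradiction. For signed $f$, subtract models of $f_+$ and $f_-$.
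\end{proof}

\subsection{Products of dual functions}

\begin{proof}[Proof of Theorem \ref{thm:orth}]
We may assume $\cQ\ne\{0\}$. Let $s$ be given by Proposition \ref{prop:control}. Choose $J$ so that Proposition \ref{prop:weighted} applies to all systems with at most $2|\cQ|+2^s$ members and derivational degree at most that of $\cQ$. This choice depends only on $\cQ$.

Fix $\eps>0$, take $\eps'$ and $\zeta_1,\dots,\zeta_s$ from Proposition \ref{prop:control}, and write $\|\cdot\|$ for the box norm appearing there. Consider the system
\[ \cZ=\Big\{\sum_{i=1}^s\omega_i\zeta_i(z_i'-z_i):\omega\in\{0,1\}^s\Big\}. \]
It has $2^s$ members and derivational degree $1$, whatever the value of $\eps$. Let $\cG$ be the algebra generated by the dual functions of $\cZ$ with range $B(M^2)$. If $|f|\le1$, then $\|f\|^{2^s}=\E fG_f$ for one such dual function $G_f$.

We first claim that, for every dual function $D$ of $\cQ$,
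\begin{equation}\label{eq:G}
\int(\nu-1)G=\int(\nu-1)DG=0\qquad\text{for all }G\in\cG.
\end{equation}
It suffices to treat a product $G$ of boundedly many generators. We use the shifting device of \cite{gt}. Add the same element $v_i'-v_i$ to the variable $z_i'$ in every factor of $G$, and average over $v_i,v_i'\in B(M)$. This changes $G$ by $O(1/M)$ uniformly. Now fix the original variables. Since the $\zeta_i$ are additive, the average over the $v_i,v_i'$ is a single dual function of $\cZ$ with range $B(M)$. Thus $G$ is within $o(1)$ of a convex combination of such functions. Proposition \ref{prop:weighted}, applied to $\cZ$ and to $\cQ\cup\cZ$, proves \eqref{eq:G}.

Next, let $D$ be a dual function of $\cQ$. Apply Lemma \ref{lem:model} with $\mu=1$ to obtain a $\min(\eps,(\eps')^{2^s})$-model $G\in\cG$ of $D$. Put $f=(D-G)/2$. Testing against $G_f$ gives $\lim\|f\|\le\eps'$, and hence $|\int fD|\le\eps$ by Proposition \ref{prop:control}. Testing against $G$ gives $|\int fG|\le\eps$. Therefore
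\[ \int(D-G)^2=2\int f\cdot(D-G)\le4\eps. \]
By \eqref{eq:G}, and by Proposition \ref{prop:weighted} applied to $D^2$, we have $\int(\nu-1)(D-G)^2=0$. The Cauchy--Schwarz inequality now gives
\[ \int(\nu+1)|D-G|\le4\sqrt\eps. \]

Choose such an approximation $G_i$ for each $D_i$. All these functions are $1$-bounded, and $G_1\cdots G_K\in\cG$. Telescoping and using \eqref{eq:G}, we obtain
\[ \Big|\int(\nu-1)D_1\cdots D_K\Big|\le4K\sqrt\eps. \]
Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Counting lemmas}

For a system $\cQ$, write
\[ \Lambda_\cQ\big((f_Q)_{Q\in\cQ}\big)=\lim\E_{x,\by}\prod_{Q\in\cQ}f_Q(x+Q(\by)). \]
Let $\cQ-\cQ$ be the system of differences of members of $\cQ$. The next lemma uses the densification method of Conlon, Fox and Zhao \cite{cfz}, which was adapted to polynomial averages in \cite{tz-narrow}.

\begin{lem}\label{lem:densify}
Let $\cQ$ be a system with $k$ members. Let $\nu$ be $J$-pseudorandom, with $J$ sufficiently large in terms of $\cQ$, and let $|f_Q|\le2\nu$ for all $Q\in\cQ$. Suppose that $0<\eps\le1$ and that some $Q_0\in\cQ$ satisfies $|\int f_{Q_0}D|\le\eps$ for every dual function $D$ of $\cQ-\cQ$. Then
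\[ \big|\Lambda_\cQ\big((f_Q)_Q\big)\big|\ll_k\eps^{2^{-k}}. \]
\end{lem}

\begin{proof}
Keep $f_{Q_0}$ fixed. Let $\alpha_j$ be the supremum of $|\Lambda_\cQ|$ when $j$ of the other functions are bounded by $2\nu$ and the rest are bounded by $1$. By hypothesis, $\alpha_0\le\eps$. It suffices to prove that $\alpha_j^2\ll_k\alpha_{j-1}$.

Let $f_{Q_1}$ be one of the $j$ functions. Then $\Lambda_\cQ=\int f_{Q_1}D$, where
\[ D(x)=\E_\by\prod_{Q\ne Q_1}f_Q\big(x+Q(\by)-Q_1(\by)\big). \]
Since $D^2$ is a $\nu$-dual function of a system with $2k-1$ members, Proposition \ref{prop:weighted} gives
\[ \Lambda_\cQ^2\le4\int\nu D^2=4\int D^2. \]
Let $D_\nu$ be defined like $D$, with every function replaced by $\nu$. Then $|D|\le2^kD_\nu$, and $\int(D_\nu-1)^2=0$ by Lemma \ref{lem:forms}. The truncation $D^\flat$ of $D$ to $[-2^k,2^k]$ satisfies $|D-D^\flat|\le2^k|D_\nu-1|$. It follows that $\int D^2=\int D^\flat D$. The last integral is $\Lambda_\cQ$ with $f_{Q_1}$ replaced by $D^\flat$, so it is at most $2^k\alpha_{j-1}$.
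\end{proof}

For bounded functions we need the standard averaged form of Theorem \ref{thm:BLM}; compare \cite{tz-poly}.

\begin{lem}\label{lem:count}
Let $\bQ_1,\dots,\bQ_k\in S[y]^d$ vanish at $0$, and let $\beta>0$. There is $c>0$ such that every $F:X^d\to[0,1]$ with $\int F\ge\beta$ satisfies
\[ \lim\E_{\bx\in X^d}\E_{y\in B(M^3)}\prod_{i=1}^kF(\bx+\bQ_i(y))\ge c. \]
\end{lem}

\begin{proof}
Write $\bQ_i(y)=\sum_{j=1}^n\mathbf a_{ij}y^j$, and let $(\mathbf e_{ij})$ be the standard basis of $R^{kn}$. Apply Theorem \ref{thm:BLM} to the polynomials $\sum_jv^j\mathbf e_{ij}$, for $1\le i\le k$, with density $\beta/6$. Let $T$ be the resulting constant. For $h\in B(M^3/T)$, the $R$-linear map $\iota_h$ defined by $\iota_h(\mathbf e_{ij})=\mathbf a_{ij}h^j$ sends $\sum_jv^j\mathbf e_{ij}$ to $\bQ_i(hv)$.

The set $E=\{F\ge\beta/2\}$ has density at least $\beta/2-o(1)$. So for a proportion at least $\beta/6$ of all $\bx$, the set $\{\bu\in B(T)^{kn}:\bx+\iota_h(\bu)\in E\}$ has density at least $\beta/6$. By the choice of $T$ and the pigeonhole principle, there is $v=v(h)$ with $0<|v|<T$ and
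\[ \E_\bx\prod_iF(\bx+\bQ_i(hv))\gg1. \]
Each value of $hv(h)$ arises from at most $|B(T)|$ values of $h$. These values therefore fill a positive proportion of $B(M^3)$.
\end{proof}

\section{Narrow progressions in the primes}\label{sec:main}

\subsection{The majorant}

For a least residue $b$ coprime to $W$, let $\lambda_b(x)=\tau$ if $Wx+b$ is a prime with $\sqrt N<|Wx+b|\le N$, and let $\lambda_b(x)=0$ otherwise. The constant $\tau$ is provided by the next proposition. Its proof is the sieve computation of \cite{gt} in the smooth form of \cite[Appendix D]{gt-linear}. We include it because our large choice of $w$ removes the singular series for every tuple of distinct shifts.

\begin{prop}\label{prop:sieve}
For every $J$ there is $\tau\asymp_J\varphi(W)|W|^{-1}\log N$ such that each $\lambda_b$ is bounded above by a $J$-pseudorandom function.
\end{prop}

\begin{proof}
Let $\zeta_R(1+z)=\prod_\pi(1-|\pi|^{-1-z})^{-1}$. As $z\to0$ we have $\zeta_R(1+z)\sim\kappa/z$, where $\kappa=1$ for $\Z$ and $\kappa=1/\log q$ for $\F_q[t]$. Fix a smooth $\chi:\mathbb R\to[0,1]$ supported in $[-1,1]$ with $\chi(0)=1$, and put $c_\chi=\int_0^\infty\chi'(v)^2\,dv$. Let $\rho=(\log N)/(10J)$, and define
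\[ \tau=\frac{\kappa\rho\,\varphi(W)}{2c_\chi|W|},\qquad \nu_0(x)=2\tau\Big(\sum_{n\mid Wx+b}\mu(n)\chi\big(\rho^{-1}\log|n|\big)\Big)^2,\qquad\nu=\frac{1+\nu_0}2. \]
Here $n$ runs over positive divisors and $\mu$ is the M\"obius function. Clearly $\lambda_b\le\nu$. It suffices to verify conditions (i) and (ii) for $\nu_0$.

Expand $\E_x\prod_{i=1}^k\nu_0(x+h_i)$ as a sum over squarefree $n_1,n_1',\dots,n_k,n_k'$. There are $O(N^{1/5})$ terms. In each term, the proportion of $x\in X$ that satisfy the divisibility conditions is $\prod_\pi\alpha_\pi(I_\pi)+O(N^{-1/2})$. Here $I_\pi=\{i:\pi\mid n_in_i'\}$ and $\alpha_\pi(\emptyset)=1$. For nonempty $I$, we have $\alpha_\pi(I)=1/|\pi|$ if $\pi\nmid W$ and the $h_i$ with $i\in I$ are congruent modulo $\pi$, and $\alpha_\pi(I)=0$ otherwise. The error term includes the wraparound in $X$, and its total contribution is $o(1)$. Taking absolute values proves (ii):
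\[ \E\nu_0^k\ll\rho^k\prod_{|\pi|\le e^\rho}\big(1+4^k/|\pi|\big)\ll\rho^{k+4^k}. \]

For (i), let $\Delta=\prod_{i<j}(h_i-h_j)$. Then $0<|\Delta|\le(\log N)^{O(1)}$, so
\begin{equation}\label{eq:bad}
\sum_{\pi\mid\Delta,\ |\pi|>w}\frac1{|\pi|}\le\frac{\log|\Delta|}{w\log w}=o(1).
\end{equation}
Write $\chi(v)=\int\psi(\xi)e^{-(1+i\xi)v}\,d\xi$ with $\psi$ a Schwartz function. Put $z_j=(1+i\xi_j)/\rho$ and $z_j'=(1+i\xi_j')/\rho$. The main term becomes
\[ (2\tau)^k\int\prod_\pi E_\pi\prod_{j=1}^k\psi(\xi_j)\psi(\xi_j')\,d\xi_j\,d\xi_j', \]
where the Euler factors satisfy $E_\pi=1+O(|\pi|^{-1-1/\rho})$. Moreover, $E_\pi=1$ if $\pi\mid W$, and
\[ E_\pi=1-\sum_{j=1}^k\big(|\pi|^{-1-z_j}+|\pi|^{-1-z_j'}-|\pi|^{-1-z_j-z_j'}\big)\qquad\text{if }\pi\nmid W\Delta. \]
The Euler product is $O(\rho^{O(1)})$, so we may restrict to $|\xi_j|,|\xi_j'|\le\sqrt\rho$ at a cost of $o(1)$.

Let $E_\pi'$ be the Euler factor of $\prod_j\zeta_R(1+z_j+z_j')/(\zeta_R(1+z_j)\zeta_R(1+z_j'))$. For $\pi\nmid W$, the ratio $E_\pi/E_\pi'$ is $1+O(|\pi|^{-2}+1_{\pi\mid\Delta}|\pi|^{-1})$. Also, $\prod_{\pi\mid W}E'_\pi=(1+o(1))(\varphi(W)/|W|)^k$. By \eqref{eq:bad},
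\[ (2\tau)^k\prod_\pi E_\pi=(1+o(1))\prod_{j=1}^k\frac{(1+i\xi_j)(1+i\xi_j')}{c_\chi(2+i\xi_j+i\xi_j')}. \]
Condition (i) now follows from the identity
\[ \iint\psi(\xi)\psi(\xi')\frac{(1+i\xi)(1+i\xi')}{2+i\xi+i\xi'}\,d\xi\,d\xi'=\int_0^\infty\chi'(v)^2\,dv=c_\chi.\qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We may assume that the $P_i$ are distinct, that $k\ge2$, and that $P_1=0$. Let
\[ \cQ=\{P_i(Wy)/W:1\le i\le k\}\subseteq S[y]. \]
Choose $J\ge k$ large enough for Lemma \ref{lem:densify} with $\cQ$ and for Theorem \ref{thm:orth} with $\cQ-\cQ$. Put $L=3J(J+4^J)+4$, so that $|W|M^3<(\log N)^L$ for large $N$. These choices do not involve $\delta$.

Suppose that the theorem fails for some $\delta>0$, for sets $A\subseteq\PP_N$ along a sequence of $N$. Since $|\PP_N|\gg N/\log N$, the pigeonhole principle gives a residue $b$ such that
\[ f(x)=\lambda_b(x)1_A(Wx+b) \]
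satisfies $\int f>0$. Write $\int f=2\beta$. Let $\nu\ge\lambda_b$ be $J$-pseudorandom, and let $\cA$ be the algebra generated by the dual functions of $\cQ-\cQ$. By Theorem \ref{thm:orth}, $\int(\nu-1)F=0$ for every $F\in\cA$. So for each $0<\eps<\beta$, Lemma \ref{lem:model} provides an $\eps$-model $g$ of $f$.

We have $\int g\ge\beta$. Lemma \ref{lem:count} gives $\Lambda_\cQ(g,\dots,g)\ge c$, with $c>0$ independent of $\eps$. The functions $f$, $g$ and $f-g$ are all bounded in absolute value by $2\nu$. Telescoping and applying Lemma \ref{lem:densify}, we get
\[ \Lambda_\cQ(f,\dots,f)\ge c-O_k\big(\eps^{2^{-k}}\big), \]
which is positive for small $\eps$. The term $y=0$ contributes $O(M^{-3}\E\nu^k)=o(1)$. Hence, for some $N$ in our sequence, there are $x\in X$ and a nonzero $y\in B(M^3)$ with $f(x+Q(y))>0$ for all $Q\in\cQ$.

The support of $f$ consists of least residues of norm at most $|m|/3$, and the shifts $Q(y)$ have norm $(\log N)^{O(1)}$. So there is no wraparound, and $Wx+b+P_i(Wy)\in A$ for every $i$. Since $0<|Wy|<(\log N)^L$, this is a contradiction. \qed

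\section{Configurations in products of the primes}\label{sec:multi}

We now prove Theorem \ref{thm:multi}, so $R=\F_q[t]$. Points of a configuration may share coordinates, and a product of majorants is not pseudorandom for such configurations. Following the idea of \cite{fz,tz-multi}, we sample $A$ on large grids of primes. Those papers use asymptotic formulas for patterns in the primes. In place of such formulas, we weight the grids by a function from our algebra and use dense models in each coordinate.

\subsection{Sampling on grids}

Assume that $\bP_1=0$ and that all degrees are at most $n$, where $n\ge1$. Write $\bP_i(y)=\sum_{j=1}^n\mathbf a_{ij}y^j$. Apply Theorem \ref{thm:BLM} in $R^{dn}$ to the polynomials $v\mapsto(\mathbf a_{ij}v^j)_{j\le n}$, with density $\delta/4$, to obtain $T$. Define the finite additive group
\[ \Omega=\Big\{\sum_{j=1}^nu_jW^{j-1}y^j:u_j\in B(T)\Big\}\subseteq S[y] \]
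and the system
\[ \cQ=\{Q(y)+\omega z,\ Q(y')+\omega z:Q\in\Omega,\ \omega\in\{0,1\}\}\subseteq S[y,y',z]. \]
Choose $J\ge\max(d,|\cQ|)$ large enough for Lemma \ref{lem:densify} with $\cQ$ and for Theorem \ref{thm:orth} with $\cQ-\cQ$. Put $L=3J(J+4^J)+4$, and suppose that the theorem fails for sets $A\subseteq\PP_N^d$ along a sequence of $N$.

For a tuple $\mathbf b$ of residues coprime to $W$, write $\lambda_j=\lambda_{b_j}$ and $\boldsymbol\lambda(\bx)=\prod_j\lambda_j(x_j)$. Put
\[ a(\bx)=\big(1_A(W\bx+\mathbf b)-\delta/4\big)\boldsymbol\lambda(\bx). \]
We have $|A|-(\delta/4)|\PP_N|^d\gg(N/\log N)^d$, and the tuples with a coordinate of norm at most $\sqrt N$ are negligible. So we can choose $\mathbf b$ such that $\int a>0$. Write $\int a=4\beta$. Let $\nu_j\ge\lambda_j$ be $J$-pseudorandom and put $\boldsymbol\nu(\bx)=\prod_j\nu_j(x_j)$. Then $|a|\le\boldsymbol\nu$.

For $\phi:X^d\to[0,1]$ and functions $0\le g_j\le2\nu_j$, define
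\[ \Theta_\phi(g_1,\dots,g_d)=\lim\E_{\bx}\E_{y\in B(M^3)}a(\bx)\prod_{j=1}^d\prod_{Q\in\Omega\setminus\{0\}}g_j(x_j+Q(y))\prod_{\bQ\in\Omega^d}\phi(\bx+\bQ(y)). \]

\begin{lem}\label{lem:upper}
For every $\phi:X^d\to[0,1]$, we have $\Theta_\phi(\lambda_1,\dots,\lambda_d)\le0$.
\end{lem}

\begin{proof}
The term $y=0$ contributes $O\big(M^{-3}\prod_j\E\nu_j^{|\Omega|}\big)=o(1)$. Fix $y\ne0$. For every $\bx$,
\begin{equation}\label{eq:grid}
\E_{\bQ\in\Omega^d}1_A\big(W(\bx+\bQ(y))+\mathbf b\big)\le\delta/4.
\end{equation}
Otherwise, identify $\Omega^d$ with $B(T)^{dn}$. By the choice of $T$, the set $A$ would contain a configuration with $r=Wvy$ and $0<|v|<T$, and $|r|<(\log N)^L$.

Since $\Omega$ is a group, the nonnegative weight
\[ \prod_{j=1}^d\prod_{Q\in\Omega}\lambda_j(x_j+Q(y))\prod_{\bQ\in\Omega^d}\phi(\bx+\bQ(y)) \]
is invariant under $\bx\mapsto\bx+\bQ(y)$ for each $\bQ\in\Omega^d$. Average over these substitutions and apply \eqref{eq:grid}.
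\end{proof}

\subsection{Replacing the primes by their models}

Let $\cA$ be the algebra on $X$ generated by the dual functions $D$ of $\cQ-\cQ$. Let $\cA_d$ be the algebra on $X^d$ generated by the functions $\bx\mapsto D(x_j)$. A product of generators of $\cA_d$ factors over the coordinates. So Theorem \ref{thm:orth} gives
\begin{equation}\label{eq:orthd}
\int(\nu_j-1)F=0\quad(F\in\cA),\qquad\int(\boldsymbol\nu-1)F=0\quad(F\in\cA_d).
\end{equation}

\begin{lem}\label{lem:replace}
Let $\phi\in\cA_d$ take values in $[0,1]$, and let $\eps>0$. There are $g_1,\dots,g_d\in\cA$ with values in $[0,1]$ such that, writing $\mathbf g(\bx)=\prod_jg_j(x_j)$,
\[ \Big|\int(\boldsymbol\lambda-\mathbf g)\phi\Big|\le\eps,\qquad\big|\Theta_\phi(\lambda_1,\dots,\lambda_d)-\Theta_\phi(g_1,\dots,g_d)\big|\le\eps. \]
\end{lem}

\begin{proof}
Let $g_j$ be an $\eps_1$-model of $\lambda_j$, with $\eps_1$ to be chosen last. By Lemma \ref{lem:forms}, and since $d\le J$, the total weight multiplying the factors $\phi$ in each of these averages is $O(1)$, uniformly in $\eps_1$. We may therefore replace $\phi$ by an elementary function that is uniformly close to it. Expand each occurrence of that function. It is then enough to show that both differences tend to $0$ with $\eps_1$ when each occurrence of $\phi$ is replaced by some product $\prod_j\psi_j(x_j)$, where each $\psi_j$ is a product of boundedly many dual functions.

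The first difference is then at most $d\eps_1$, since both integrals factor over the coordinates. By telescoping, the second is a sum of boundedly many averages
\[ I=\lim\E_{\bx,y}a_0(\bx)\prod_{j=1}^d\prod_{Q\in\Omega\setminus\{0\}}f_{j,Q}(x_j+Q(y)). \]
Here $|a_0|\le\boldsymbol\nu$ and $|f_{j,Q}|\le2\nu_j$. One of the functions, say $f_{j_0,Q_0}$, equals $(\lambda_{j_0}-g_{j_0})\psi$ with $\psi\in\cA$ and $|\psi|\le1$. Put
\[ \Phi_j(x,y,y')=\nu_j(x)\prod_{Q\in\Omega\setminus\{0\}}f_{j,Q}(x+Q(y))f_{j,Q}(x+Q(y')). \]
The Cauchy--Schwarz inequality in $\bx$, with weight $\boldsymbol\nu$, gives
\[ I^2\le\lim\E_{y,y'}\prod_{j=1}^d\E_x\Phi_j(x,y,y'). \]
By Lemma \ref{lem:forms}, all $d$ factors are $O(1)$ outside a set of pairs $(y,y')$ whose contribution is $o(1)$. Since $B(M^3)$ is a subgroup, two more applications of the Cauchy--Schwarz inequality yield
\[ I^4\ll\lim\E_{y,y'}\big|\E_x\Phi_{j_0}(x,y,y')\big|^2\le\lim\E_{x,y,y'}\E_{z\in B(M^3)}\Phi_{j_0}(x,y,y')\Phi_{j_0}(x+z,y,y'). \]
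The right side is an average $\Lambda_\cQ$ of functions bounded by $2\nu_{j_0}$, one of which is $(\lambda_{j_0}-g_{j_0})\psi$. For every dual function $D$ of $\cQ-\cQ$ we have $\psi D\in\cA$, so $|\int(\lambda_{j_0}-g_{j_0})\psi D|\le\eps_1$. By Lemma \ref{lem:densify}, $I\to0$ as $\eps_1\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:multi}}

Let $c>0$ be the constant of Lemma \ref{lem:count} for the family $\Omega^d$ and the density $\beta$. Choose $0<\eps<\min(\beta/2,\beta c/4)$. By \eqref{eq:orthd} and Lemma \ref{lem:model}, the function $a$ has an $\eps$-model $a'\in\cA_d$ with $|a'|\le1$.

Compose $a'$ with a continuous function to obtain $\phi\in\cA_d$, with values in $[0,1]$, that vanishes where $a'\le\beta/2$ and equals $1$ where $a'\ge\beta$. Then $a'\phi\ge a'-\beta$, so
\[ \int\boldsymbol\lambda\phi\ge\int a\phi\ge\int a'\phi-\eps\ge\int a-\beta-2\eps\ge2\beta. \]
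Take $g_1,\dots,g_d$ from Lemma \ref{lem:replace}. Then $\int\mathbf g\phi\ge\beta$. Define
\[ F(\bx)=\E_{y\in B(M^3)}\prod_{j=1}^d\prod_{Q\in\Omega\setminus\{0\}}g_j(x_j+Q(y))\prod_{\bQ\in\Omega^d}\phi(\bx+\bQ(y)). \]
Translates of dual functions are dual functions, and averaging over $y$ is a convex combination. Hence $F\in\cA_d$. Also $0\le F\le1$, and $F$ vanishes wherever $\phi$ does, so $a'F\ge(\beta/2)F$. Since $0\le g_j\le1$, Lemma \ref{lem:count} gives
\[ \int F\ge\lim\E_{\bx,y}\prod_{\bQ\in\Omega^d}(\mathbf g\phi)(\bx+\bQ(y))\ge c. \]
Finally, $\Theta_\phi(g_1,\dots,g_d)=\int aF$. Therefore
\[ \Theta_\phi(\lambda_1,\dots,\lambda_d)\ge\int aF-\eps\ge\int a'F-2\eps\ge\frac{\beta c}2-2\eps>0. \]
This contradicts Lemma \ref{lem:upper}. \qed

\begin{thebibliography}{99}

\bibitem{ab} E. Ackelsberg and V. Bergelson, \emph{Polynomial patterns in subsets of large finite fields of low characteristic}, arXiv:2303.00925.

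\bibitem{pet} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 337--349.

\bibitem{bl} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem{blm} V. Bergelson, A. Leibman and R. McCutcheon, \emph{Polynomial Szemer\'edi theorems for countable modules over integral domains and finite fields}, J. Anal. Math. \textbf{95} (2005), 243--296.

\bibitem{cfz} D. Conlon, J. Fox and Y. Zhao, \emph{A relative Szemer\'edi theorem}, Geom. Funct. Anal. \textbf{25} (2015), 733--762.

\bibitem{cmt} B. Cook, \'A. Magyar and T. Titichetrakun, \emph{A multidimensional Szemer\'edi theorem in the primes via combinatorics}, Ann. Comb. \textbf{22} (2018), 711--768.

\bibitem{fz} J. Fox and Y. Zhao, \emph{A short proof of the multidimensional Szemer\'edi theorem in the primes}, Amer. J. Math. \textbf{137} (2015), 1139--1145.

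\bibitem{gowers} W. T. Gowers, \emph{Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, Bull. Lond. Math. Soc. \textbf{42} (2010), 573--606.

\bibitem{gt} B. Green and T. Tao, \emph{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. \textbf{167} (2008), 481--547.

\bibitem{gt-linear} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. \textbf{171} (2010), 1753--1850.

\bibitem{kai} W. Kai, \emph{The Maynard--Tao and Green--Tao theorems for affine curves over $\F_q$}, arXiv:2101.00839.

\bibitem{kuca} B. Kuca, \emph{Multidimensional polynomial patterns over finite fields: bounds, counting estimates and Gowers norm control}, arXiv:2304.10793.

\bibitem{le} T. H. L\^e, \emph{Green--Tao theorem in function fields}, Acta Arith. \textbf{147} (2011), 129--152.

\bibitem{rttv} O. Reingold, L. Trevisan, M. Tulsiani and S. Vadhan, \emph{Dense subsets of pseudorandom sets}, Proc. 49th IEEE FOCS (2008), 76--85.

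\bibitem{shao} X. Shao, \emph{Narrow arithmetic progressions in the primes}, Int. Math. Res. Not. (2017), 391--428.

\bibitem{tz-poly} T. Tao and T. Ziegler, \emph{The primes contain arbitrarily long polynomial progressions}, Acta Math. \textbf{201} (2008), 213--305.

\bibitem{tz-multi} T. Tao and T. Ziegler, \emph{A multi-dimensional Szemer\'edi theorem for the primes via a correspondence principle}, Israel J. Math. \textbf{207} (2015), 203--228.

\bibitem{tz-narrow} T. Tao and T. Ziegler, \emph{Narrow progressions in the primes}, in Analytic Number Theory, Springer, 2015, 357--379; arXiv:1409.1327.

\bibitem{tz-concat} T. Tao and T. Ziegler, \emph{Concatenation theorems for anti-Gowers-uniform functions and Host--Kra characteristic factors}, Discrete Anal. (2016), Paper No. 13.

\end{thebibliography}

\end{document}
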